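\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[nolist]{acronym}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{acronym}
    \acro{EQUO}{European QUantum ecOsystems}
    \acro{KMM}{Key Management Module}
    \acro{QKD}{Quantum Key Distribution}
\end{acronym}

\title{Key Relay Without Paths --- Guaranteed Key Rates for QKD Networks with
Compromised Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Quantum Key Distribution (QKD) networks reach beyond a single link by
    relaying keys through trusted nodes, and a key sent along one path is lost
    if any node on that path is compromised.
    The usual remedy is to use several paths.
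    With $t$ compromised nodes at unknown locations, however, multipath relay
    may deliver only a fraction $1/(t+1)$ of the best key rate that can be
    guaranteed to every pair of nodes.
    We give a one-round protocol that delivers at least half of this rate for
    every topology, all link rates and every family of compromised sets.
    Each relay hashes its link keys, adds the results and posts the sum.
    The rate obtained is at least half of the network's cut bound, and a new
    converse, valid for all interactive protocols, shows that no larger constant
    fraction of that bound can be guaranteed.
    On chains of well-connected metropolitan areas the protocol attains the
    capacity exactly.
    With added verification rounds, the same rates are delivered when the
    compromised nodes lie or stay silent.
\end{abstract}

\section{Introduction}

A key is only as secret as the least secure place it has been.
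\ac{QKD} protects a key on the fibre, but fibre loss limits its range, so
networks pass keys from node to node.
As these networks grow across operators and borders, it becomes unrealistic to
assume that every node is honest, or that the dishonest ones are known.
An operator then needs to know what key rate it can still promise to its users.

The \ac{EQUO} architecture of Farrugia \emph{et al.}~\cite{equo} places a
\ac{KMM} at each site and connects these modules to a controller through a
message broker.
Keys are relayed along a path of minimum hop count.
Its authors note that this choice ignores the key material available on each
link, and that longer paths raise the risk of exposure.
This article replaces the relay method and addresses both issues with a proven
guarantee.

The established defence is to combine strings sent over several
paths~\cite{salvail,solomons,kiktenko,haider}.
It can waste most of the available key: a factor $t+1$ may be lost against $t$
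compromised nodes, as happens for flows subject to the removal of $t$
links~\cite{bertsimas}.
Alternatively, every relay can announce the sum of all its link keys, as in
Chaum's protocol~\cite{chaum}.
Methods of this type are secure unless the adversary separates the two
users~\cite{mizuki,zhou}, but the key is only as long as the shortest link key
used.
General key relay protocols were formalised by Kato \emph{et al.}~\cite{kato}.
Ando \emph{et al.}~\cite{ando} recently gave a normal form for the linear ones
and proved that, for two users and a one-symbol key, key relay is equivalent to
secure network coding.
Much less is known about rates.
The capacity is known when the compromised nodes are identified in
advance~\cite{cn}.
For unidentified wiretaps and unequal link rates, Cui \emph{et al.}~\cite{cui}
gave coding strategies and showed that the cut bound can fail, in directed
networks without a public channel.
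To our knowledge, no earlier relay protocol is proven to come within a factor
independent of $t$ of the best network-wide rate on all networks.

Our construction builds on that of Zhao and Sun~\cite{zhaosun}, who precode
shared keys with random matrices to obtain masks that sum to zero.
For secure summation, they found the optimal rate with symmetric keys and a
feasibility condition for general key patterns.
We analyse such masks for arbitrary link rates and use them for key relay.
The rate is governed by the graph's strength, or fractional spanning tree packing
number, which also gives the conference key rate when all nodes are
honest~\cite{pin,trushechkin}.

Section~\ref{sec:summary} states the model and the results.
The protocol and its security proof are given in Section~\ref{sec:architecture},
and the converse in Section~\ref{sec:limits}.
Section~\ref{sec:cases} applies both to two families of networks,
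Section~\ref{sec:gaps} lists what remains open, and Section~\ref{sec:conclusion}
concludes.

\section{Results summary\label{sec:summary}}

\subsection{Network model}

The network is an undirected graph $G=(V,E)$ with $n$ nodes and $m$ links.
Parallel links are allowed.
Link $e$ has key rate $c_e$, so a block of duration $T$ gives its two ends a
string $X_e$ of $b_e=\lfloor Tc_e\rfloor$ bits.
These strings are uniform and independent; with real, composably secure \ac{QKD}
keys, their security parameters are added to ours.
Nodes have independent private randomness.
They post finitely many messages, in a fixed order, on an authenticated public
board that shows the same content to everyone.
Logarithms are to base two.

The adversary reads the board and holds one set $A$ from a known family $\cA$,
with $\emptyset\in\cA$.
The protocol does not know which.
A set may contain nodes, whose data the adversary sees, and links, whose keys it
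sees.
A chain of intermediate relays can thus be treated as one link that may be
compromised.
A link is \emph{exposed} if it is in $A$ or has an end in $A$, and $G-A$ is
obtained by deleting the nodes of $A$ and the exposed links.
The family of all sets of at most $t$ nodes is written $\cA_t$.
Compromised nodes follow the protocol, except in Section~\ref{sec:active}.

A protocol for a source $s$ and a destination $d$ gives them $r$-bit keys $K_s$
and $K_d$; all other nodes act as relays.
It is \emph{$\varepsilon$-secure} if $\Pr[K_s\ne K_d]\le\varepsilon$ and, for
every $A\in\cA$ avoiding $s$ and $d$, replacing $K_s$ by an independent uniform
string changes its joint distribution with the adversary's view by at most
$\varepsilon$ in total variation.
The capacity $C(s,d)$ is the supremum of the rates $r/T$ attainable as
$T\to\infty$ with $\varepsilon\to0$.
The best rate that can be promised to whichever pair makes a request is
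\begin{equation}
    C^*=\min_{s\ne d}C(s,d).
\end{equation}

By \emph{multipath relay} we mean any protocol in which $s$ and $d$ establish
independent strings along paths, within the link rates, and then process them in
any way they like.
Each string is known to the nodes on its path.
This covers single paths, disjoint or overlapping paths, and any secret sharing
or hashing across them.

\subsection{Rate guarantees}

Let $J$ be a subgraph of $G$ with at least two nodes.
For a partition $\cP$ of its nodes, let $c_J(\cP)$ be the total rate of the links
of $J$ that join different blocks.
The \emph{strength} of $J$ is
\begin{equation}
    \sigma(J)=\min_{|\cP|\ge2}\frac{c_J(\cP)}{|\cP|-1}.
\end{equation}
With $A$ ranging over the members of $\cA$ that avoid $s$ and $d$, define
\begin{align}
    \sigma(s,d)  & =\min_A\ \max_{J\subseteq G-A,\ s,d\in J}\sigma(J), \\
    \lambda(s,d) & =\min_A\ \operatorname{mincut}_{G-A}(s,d).
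\end{align}
The network's \emph{cut bound} is $\lambda^*=\min_{s\ne d}\lambda(s,d)$.

\begin{theorem}\label{thm:main}
    Parts (a) and (b) hold for every network and every family $\cA$.
    Parts (c) and (d) hold for $\cA=\cA_t$, for every $t\ge1$ and $\delta>0$.
    \begin{enumerate}[label=(\alph*)]
        \item
              For every pair, $\sigma(s,d)\le C(s,d)\le\lambda(s,d)$.
              The protocol of Section~\ref{sec:architecture} attains the lower
              bound with one message per relay.
        \item
              For every pair, $\sigma(s,d)\ge\lambda^*/2$.
              Hence the protocol guarantees at least $C^*/2$, and
              \begin{equation}
                  \lambda^*/2\le C^*\le\lambda^*.\label{eq:half}
              \end{equation}
        \item
              There is a network on which the protocol attains
              $C^*=\lambda^*>0$, while for some pair multipath relay attains at
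              most $\bigl(\frac{1}{t+1}+\delta\bigr)C^*$.
        \item
              There is a network with $\lambda^*>0$ and
              $C^*\le\bigl(\frac{t+2}{2t+2}+\delta\bigr)\lambda^*$.
              Hence the constant $1/2$ in~\eqref{eq:half} cannot be increased.
    \end{enumerate}
\end{theorem}

\section{Functional architecture\label{sec:architecture}}

\subsection{Overview}

The protocol uses the components described in~\cite{equo}, with the message
broker serving as the public board.
Each link $e$ is assigned a public binary $r\times b_e$ Toeplitz matrix $M_e$.
The matrices are drawn uniformly and independently, by $s$ or by any party
trusted to toss fair coins.
Node $v$ computes its $r$-bit \emph{share}
\begin{equation}
    Z_v=\bigoplus_{e\ni v}M_eX_e.\label{eq:share}
\end{equation}
When $s$ and $d$ request a key, every other node posts its share, and the two
users set
\begin{equation}
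    K_s=Z_s,\qquad K_d=Z_d\oplus\bigoplus_{v\ne s,d}Z_v.\label{eq:keys}
\end{equation}
Each term $M_eX_e$ occurs in exactly two shares.
The shares therefore sum to zero, and $K_s=K_d$.
A block of link keys serves one request only.
Note that $r$ may be much larger than $b_e$, which is how many slow links
together protect one long key.

\subsection{Key management control module}

The controller calculates a key length in place of a path.
For $0<\varepsilon<1$, it sets
\begin{align}
    \Delta & =n+m+1+\lceil\log(1/\varepsilon)\rceil,             \\
    r      & =\lfloor T\sigma(s,d)\rfloor-m-\Delta.\label{eq:r}
\end{align}
Any lower bound on $\sigma(s,d)$ may be used in~\eqref{eq:r}.
One that serves all pairs is the minimum of $\sigma(G-A)$ over the sets $A\in\cA$
that leave at least two nodes.
Strength is computable in polynomial time~\cite{cunningham}, so this choice takes
polynomial time for fixed $t$.

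\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b), given (a)]
    Let $A\in\cA$ avoid $s$ and $d$.
    Every cut of $G-A$ separates two nodes outside $A$, so its rate is at least
    $\lambda^*$.
    Take a partition $\cP$ of $G-A$ into at least two blocks and add up the cuts
    around the blocks.
    Each crossing link is counted twice, so
    $c_{G-A}(\cP)\ge|\cP|\lambda^*/2$.
    This familiar count from tree packing gives $\sigma(G-A)\ge\lambda^*/2$, and
    hence $\sigma(s,d)\ge\lambda^*/2$.
    Minimising part (a) over the pairs gives~\eqref{eq:half}.
\end{IEEEproof}

\subsection{Node key manager}

\subsubsection{Key storage}

Once $r$ and the matrices are fixed, the share~\eqref{eq:share} does not depend
on the request.
By linearity, a \ac{KMM} can add each piece of link key to its share as it
arrives and then erase that piece.
It stores $r$ secret bits per block, whatever its number of links.
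This suits the push-based device interface proposed in~\cite{equo}.

\subsubsection{Key protection}

Write $b_J(\cP)$ and $\sigma_b(J)$ for $c_J(\cP)$ and $\sigma(J)$ computed with
the lengths $b_e$ in place of the rates $c_e$.

\begin{theorem}\label{thm:secrecy}
    With probability at least $1-\varepsilon$ over the matrices, the following
    holds for all $s$, $d$ and $A$ at once.
    If $G-A$ has a subgraph $J$ that contains $s$ and $d$ and satisfies
    $\sigma_b(J)\ge r+\Delta$, then $K_s$ is exactly uniform and independent of
    the adversary's view.
\end{theorem}

The rank statement in the proof is a binary, quantitative counterpart of the
theorem that a generic frame is rigid when its graph contains enough disjoint
spanning trees~\cite{whiteley}.
We prove it directly.

\begin{IEEEproof}
    First, let $M$ be a uniform $r\times b$ Toeplitz matrix, with entries
    $M_{ij}=\mu_{i-j}$, and fix a non-zero $y\in\mathbb{F}_2^r$.
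    Let $i_0$ be the least index with $y_{i_0}=1$.
    The bit $\mu_{i_0-j}$ occurs in entry $j$ of $y^\top M$ and in no earlier
    entry.
    Hence $y^\top M$ is uniform, and
    \begin{equation}
        \Pr[y^\top M=0]=2^{-b}.\label{eq:toeplitz}
    \end{equation}

    Next, fix a subgraph $J$ with node set $W$ and $\sigma_b(J)\ge r+\Delta$.
    Let $Z^J_v$ be the sum~\eqref{eq:share} restricted to the links of $J$.
    Call $J$ \emph{full} if the linear map from its link keys to
    $(Z^J_v)_{v\in W}$ is onto the space of all tuples that sum to zero.
    Fix $w\in W$.
    If $J$ is not full, the map to $(Z^J_v)_{v\ne w}$ is not onto.
    There are then vectors $p_v\in\mathbb{F}_2^r$, not all zero and with
    $p_w=0$, such that $\bigoplus_{v\in W}p_v^\top Z^J_v=0$ for all values of
    the keys.
    The coefficient of each $X_e$ must vanish, so
    \begin{equation}
        (p_u\oplus p_v)^\top M_e=0
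        \quad\text{for every link $e=uv$ of $J$.}\label{eq:relation}
    \end{equation}

    Fix such a tuple $p$, and group the nodes with equal $p_v$ into a partition
    $\cP$ with $j+1$ blocks, where $j\ge1$.
    By~\eqref{eq:toeplitz} and the independence of the matrices,
    \eqref{eq:relation} has probability
    \[
        2^{-b_J(\cP)}\le2^{-j(r+\Delta)}.
    \]
    The tuple is determined by the $j$ blocks that do not contain $w$ and by
    their values, so at most $2^{j(n+r)}$ tuples have $j+1$ blocks.
    Therefore
    \[
        \Pr[J\text{ is not full}]\le\sum_{j\ge1}2^{-j(\Delta-n)}
        \le2^{n+1-\Delta}\le\varepsilon2^{-m}.
    \]
    A subgraph of positive strength has no isolated node and is determined by
    its links, so there are at most $2^m$ choices of $J$.
    With probability at least $1-\varepsilon$, all of them are full.

    Finally, suppose that $J\subseteq G-A$ is full and contains $s$ and $d$.
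    The strings $Z^J_v$ with $v\in W\setminus\{d\}$ are uniform, independent of
    each other, and independent of the keys outside $J$.
    No link of $J$ is exposed.
    Apart from unused private randomness, the adversary's view is thus a
    function of the keys outside $J$ and of the $Z^J_v$ with
    $v\in W\setminus\{s,d\}$.
    The key $K_s$ is $Z^J_s$ plus a function of the keys outside $J$, so it is
    uniform and independent of this view.
\end{IEEEproof}

Since $\sigma_b(J)\ge T\sigma(J)-m$, the length~\eqref{eq:r} meets the condition
of Theorem~\ref{thm:secrecy} for every $A\in\cA$ avoiding $s$ and $d$.
Taking $\varepsilon=1/T$ proves the lower bound in Theorem~\ref{thm:main}(a).
Fullness depends on the matrices alone, so they can be reused for later blocks of
the same lengths.

\subsection{Misbehaving nodes\label{sec:active}}

A compromised relay could post a wrong share and prevent agreement.
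This can be overcome at no cost in rate by adapting dispute
control~\cite{dispute}.
Assume synchronous rounds, with a missing or malformed post read as zero, and let
each node keep its individual terms $M_eX_e$.
All links are initially \emph{active}, and the following round is repeated.
\begin{enumerate}
    \item
          Shares are computed over the active links only.
          Every relay that has an active link posts its share.
    \item
          The source posts a fresh uniform binary $\kappa\times r$ matrix
          $\Gamma$, where $\kappa=\lceil\log((m+1)/\varepsilon)\rceil$.
    \item
          Every node posts the tag $\Gamma M_eX_e$ for each of its active links.
    \item
          A link is deactivated if its two tags differ, or if one of its ends is
          a relay whose tags do not sum to $\Gamma$ times its posted share.
\end{enumerate}
The first round with no deactivation is the last.
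The users apply~\eqref{eq:keys} to the shares of that round, and shorten the
result with a fresh two-universal hash function posted by $s$.

\begin{proposition}
    Let $r$ be given by~\eqref{eq:r} and let $B=\kappa m(m+1)$.
    Whatever the compromised nodes post, this procedure ends within $m+1$ rounds
    and gives a $2\varepsilon$-secure key of
    $r-B-\lceil2\log(1/\varepsilon)\rceil$ bits.
    Its asymptotic rate is $\sigma(s,d)$.
\end{proposition}

\begin{IEEEproof}
    Every round but the last deactivates a link, which bounds the number of
    rounds.
    A link with two honest ends is never deactivated.

    In each round, the value of $K_s\oplus K_d$ is fixed before $\Gamma$ is
    drawn.
    If nothing is deactivated, $\Gamma(K_s\oplus K_d)$ equals the sum of all the
    tags, which is zero.
    For unequal keys this has probability $2^{-\kappa}$, so the users disagree
    with probability at most $(m+1)2^{-\kappa}\le\varepsilon$.

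    For secrecy, fix matrices for which Theorem~\ref{thm:secrecy} holds; this
    excludes an event of probability at most $\varepsilon$.
    Every later share of an honest node, including $s$, differs from its
    original share by terms from exposed links.
    The only new information is therefore in the tags of unexposed links, which
    total at most $B$ bits.
    A passive adversary can simulate the attack by drawing each $\Gamma$ itself
    and guessing these bits.
    If the attack guesses the final $K_s$ with probability $p$, the simulation
    guesses the original $Z_s$ with probability at least $2^{-B}p$.
    Theorem~\ref{thm:secrecy} then gives $p\le2^{B-r}$.
    The leftover hash lemma~\cite{dodis} states that a string with guessing
    probability at most $2^{-h}$, hashed two-universally to at most
    $h-2\log(1/\varepsilon)$ bits, is $\varepsilon$-close to uniform given the
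    side information and the hash function.
    Apply it with $h=r-B$.
    For $\varepsilon=1/T$ the total loss is $O(\log T)$ bits.
\end{IEEEproof}

\section{Limits of key relay\label{sec:limits}}

The cut bound considers one compromised set at a time.
The next bound uses the fact that a single transcript must be safe against
several.
As in the converse of Csisz\'ar and Narayan~\cite{cn}, the information in each
public message is charged to its sender.

\begin{theorem}\label{thm:converse}
    Split $V$ into disjoint sets $Q,P_0,\dots,P_k$, where $k\ge1$, $d\in Q$,
    $s\in P_0$, and the other sets may be empty.
    Let $A_1,\dots,A_k\in\cA$ avoid $s$ and $d$.
    Let $\gamma$ be the total rate of the links that join two different sets
    $P_j$.
    Let $\ell_i$ be the total rate of the links between $Q$ and
    $\bigcup_{j\ne i}P_j$ that $A_i$ does not expose.
    Then
    \begin{equation}
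        C(s,d)\le\frac{\gamma+\ell_1+\dots+\ell_k}{k}.
    \end{equation}
\end{theorem}

\begin{IEEEproof}
    Consider an $\varepsilon$-secure protocol with transcript
    $F=(F_1,F_2,\dots)$, and write $F_{<a}$ for the messages before $F_a$.
    Let $U$ collect the keys of the links that join different sets $P_j$, and
    let $Y_j$ collect those between $P_j$ and $Q$.
    Put $Y=(Y_0,\dots,Y_k)$, and let $Y_{-i}$ be $Y$ without $Y_i$.

    We use the following property of public discussion.
    \emph{Given any prefix of $F$ and the keys of the links leaving a node set
        $S$, the data of $S$ are independent of the data of $V\setminus S$.}
    Here data means link keys and private randomness.
    The property holds before any message is sent.
    It persists because the event that the prefix takes a given value is the
    intersection of a condition on the data of $S$ and a condition on the data
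    of $V\setminus S$.

    Fix $i\in\{1,\dots,k\}$.
    By secrecy, $K_s$ can be coupled to a uniform string that is independent of
    the view of $A_i$ and differs from $K_s$ with probability at most
    $\varepsilon$.
    By Fano's inequality, the entropy of $K_s$ given that view is at least
    $(1-\varepsilon)r-1$.
    The view contains $F$ and all but at most $T\ell_i$ bits of $Y_{-i}$.
    Fano's inequality also gives $H(K_s\mid K_d)\le\varepsilon r+1$.
    Hence
    \begin{equation}
        (1-2\varepsilon)r-2-T\ell_i\le I(K_s;K_d\mid F,Y_{-i}).\label{eq:fano}
    \end{equation}

    The property gives $I(K_s;K_d\mid F,Y)=0$ for $S=Q$, and
    $I(K_s;Y_i\mid F,U,Y_{-i})=0$ for $S=P_0$.
    Using these in turn, and then the independence of $U$ and $Y$,
    \begin{align}
         & I(K_s;K_d\mid F,Y_{-i})\le I(K_s;Y_i\mid F,Y_{-i})\nonumber \\
         & \qquad\le I(U;Y_i\mid F,Y_{-i})\nonumber                    \\
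         & \qquad=I(U;F\mid Y)-I(U;F\mid Y_{-i}).\label{eq:difference}
    \end{align}
    By the chain rule, \eqref{eq:difference} equals
    $\sum_a(\alpha_a-\beta_{a,i})$, where
    \begin{align*}
        \alpha_a    & =I(U;F_a\mid F_{<a},Y),      \\
        \beta_{a,i} & =I(U;F_a\mid F_{<a},Y_{-i}).
    \end{align*}

    If $F_a$ is sent from $Q$, the property gives $\alpha_a=0$.
    Suppose that it is sent from $P_j$ with $j\ne i$.
    The keys leaving $P_j$ are contained in $(U,Y_{-i})$, and all of $(U,Y)$ is
    known outside $P_j$.
    The property then gives $I(Y_i;F_a\mid F_{<a},U,Y_{-i})=0$, so that
    \[
        \beta_{a,i}=I(U,Y_i;F_a\mid F_{<a},Y_{-i})\ge\alpha_a.
    \]
    Since $\beta_{a,i}\ge0$ in all cases, \eqref{eq:difference} is at most the
    sum of $\alpha_a$ over the messages sent from $P_i$.
    These sets of messages are disjoint for different $i$.
    Adding~\eqref{eq:fano} over $i$ therefore yields
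    \begin{align*}
        k\bigl((1-2\varepsilon)r-2\bigr)-T\sum_i\ell_i
         & \le\sum_a\alpha_a=I(U;F\mid Y) \\
         & \le H(U)\le T\gamma.
    \end{align*}
    Divide by $kT$, and let $T\to\infty$ and $\varepsilon\to0$.
\end{IEEEproof}

To recover the usual cut bound, take $k=1$, $P_1=\emptyset$ and $A_1=A$, and let
$P_0$ be the source side of a minimum cut between $s$ and $d$ in $G-A$.
Then $\gamma=0$ and $\ell_1$ is the rate of that cut.
This completes the proof of Theorem~\ref{thm:main}(a).

\section{Use cases\label{sec:cases}}

Both use cases are worked out analytically, with the help of a standard merging
rule.

\begin{lemma}\label{lem:merge}
    Let $J_1,J_2,\dots$ be subgraphs of $J$, each of strength at least $\rho$.
    If $c_J(\cP)\ge\rho(|\cP|-1)$ for every partition that splits none of them,
    then $\sigma(J)\ge\rho$.
\end{lemma}

\begin{IEEEproof}
    If $J_i$ meets $j\ge2$ blocks of a partition, merge these blocks.
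    This lowers $|\cP|$ by $j-1$ and $c_J(\cP)$ by at least $\rho(j-1)$, so
    $c_J(\cP)-\rho(|\cP|-1)$ does not increase.
    Repeat until no $J_i$ is split, at which point this quantity is
    non-negative.
\end{IEEEproof}

In particular, a single link of rate at least $\rho$ can serve as one of the
$J_i$.

\subsection{Use case 1 --- Chain of metropolitan areas}

\subsubsection{Topology}

Short metropolitan links produce key much faster than long-haul links.
Let the nodes be grouped into areas $V_1,\dots,V_q$, with $s\in V_1$ and
$d\in V_q$, and let every link lie inside an area or join consecutive areas.

\subsubsection{Capacity}

\begin{proposition}
    Suppose that, for every $A\in\cA$ avoiding $s$ and $d$, the part of each
    area left in $G-A$ is a single node or has strength at least
    $\lambda(s,d)$.
    Then $\sigma(s,d)=C(s,d)=\lambda(s,d)$.
\end{proposition}

\begin{IEEEproof}
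    The surviving links between two consecutive areas separate $s$ from $d$, so
    their total rate is at least $\lambda(s,d)$.
    A partition into $j+1$ unions of areas separates at least $j$ consecutive
    pairs.
    Lemma~\ref{lem:merge} gives $\sigma(G-A)\ge\lambda(s,d)$, and
    Theorem~\ref{thm:main}(a) applies.
\end{IEEEproof}

\subsubsection{Comparison with multipath relay}

Let $V_1$ consist of $s$, $t+1$ access nodes and $g>t$ gateways, and let
$V_2=\{d\}$.
Each access node is linked to $s$ and to every gateway at rate $g$.
Each gateway is linked to $d$ at rate $1$.

Delete at most $t$ nodes.
An access node and a gateway survive, so the rest of $V_1$ is still connected by
links of rate $g$.
If $d$ survives, it keeps at least $g-t$ links.
Lemma~\ref{lem:merge} gives $\sigma(G-A)\ge g-t$.
Deleting $t$ gateways leaves a cut of rate $g-t$, so the protocol attains
$C^*=\lambda^*=g-t$.

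In multipath relay, the paths from $s$ to $d$ carry a total rate of at most $g$.
Some access node is therefore the first hop of paths that carry at most
$g/(t+1)$.
Compromising the other $t$ access nodes exposes all the remaining strings.
Apply the cut bound to the two-node network whose parallel links are the paths.
The key rate is at most $g/(t+1)$, whatever processing the users perform.
For example, $t=1$ and $g=10$ give rates of $9$ against at most $5$, while $t=3$
and $g=20$ give $17$ against at most $5$.
Letting $g\to\infty$ proves Theorem~\ref{thm:main}(c).

\subsection{Use case 2 --- Ring with a remote site}

\subsubsection{Topology}

Put $k=t+1$ and arrange areas $V_0,\dots,V_k$ in a ring, with $s\in V_0$.
Each area has $N>t$ nodes and is fully meshed at rate $2$.
Neighbouring areas are joined by a perfect matching whose links have rate $1/N$.
For $i=1,\dots,k$, a hub $h_i$ is linked at rate $2$ to every node of $V_i$ and
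to a remote site $d$.
Let $\theta=1-t/N$.

\subsubsection{Cut bound and protocol rate}

Delete at most $t$ nodes.
Every area keeps a node, every matching keeps a total rate of at least $\theta$,
and some hub survives.
Consider a partition of $G-A$ into $j\ge2$ blocks that is crossed by no link of
rate $2$.
Each area lies within one block, each surviving hub lies with its area, and $d$,
if it survives, lies with a hub.
Every block therefore contains an area.
It follows that $j\le k+1$ and that at least $j$ of the matchings are crossed, at
a total rate of at least $j\theta$.

Taking $j=2$ shows that every cut has rate at least $2\theta$, since any other
cut contains a link of rate $2$.
Hence $\lambda^*\ge2\theta$.
Also $j/(j-1)\ge(k+1)/k$, so Lemma~\ref{lem:merge}, with
$\rho=\theta(k+1)/k\le2$, gives $\sigma(G-A)\ge\theta(t+2)/(t+1)$.

\subsubsection{Capacity}

Apply Theorem~\ref{thm:converse} with $Q=\{d\}$, $P_0=V_0$ and
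$P_i=V_i\cup\{h_i\}$, and let $A_i$ be the set of the $t$ hubs other than $h_i$.
Then $\gamma=k+1$ and every $\ell_i$ is zero.
Together with the protocol's rate, this gives
\begin{equation}
    \theta\,\frac{t+2}{t+1}\le C^*\le C(s,d)\le\frac{t+2}{t+1}.
\end{equation}
Thus $C^*/\lambda^*\le(t+2)/(2\theta(t+1))$, and letting $N\to\infty$ proves
Theorem~\ref{thm:main}(d).
In this limit the protocol is optimal even though it falls short of the cut
bound.
The shortfall is already one quarter for a single compromised node.

\section{Remaining gaps\label{sec:gaps}}

The factor of two concerns the rate promised to all pairs, and a well-connected
pair may be able to do better.
For example, $g$ disjoint two-hop paths of unit rate have $\sigma(s,d)<2$, while
multipath relay gives their end points $g-t$.
A controller should therefore keep both methods and use the faster one for each
request.
We do not know whether a constant fraction of $\lambda(s,d)$ is attainable for
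every individual pair.

For fixed $t$, the worst-case value of $C^*/\lambda^*$ lies between $1/2$ and
$(t+2)/(2t+2)$, and its exact value is open.
At $t=1$ the fractions $1/2$ and $1/(t+1)$ coincide, so the gain over multipath
relay shown there is on particular networks and not in the worst-case factor.

Finally, as in key flooding~\cite{solomons}, the rates refer to a network serving
one request at a time.
Several requests can divide the blocks between them, but we make no claim that
this is optimal.
The key needed to authenticate the board is not counted, and
Section~\ref{sec:active} relies on the broker showing the same posts to all
nodes.

\section{Conclusion\label{sec:conclusion}}

Replacing path calculation with one hashed sum per node guarantees every pair at
least half of the network's cut bound, whatever the number of compromised nodes.
Multipath relay cannot guarantee more than a fraction $1/(t+1)$, and no protocol
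can guarantee a constant fraction above one half.
The method attains the capacity on chains of well-connected metropolitan areas
and keeps its rate when relays misbehave.
It needs only a public board and the linear hashing that \ac{QKD} systems already
use for privacy amplification.

\end{document}
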